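\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\cA{\mathcal{A}}
\def\cU{\mathcal{U}}
\def\cM{\mathcal{M}}
\def\fH{\mathfrak{H}}
\def\fa{\mathfrak{a}}
\def\fn{\mathfrak{n}}
\def\la{\lambda}
\def\La{\Lambda}
\def\ve{\varepsilon}
\newcommand{\pint}[1]{\langle #1\rangle}

\begin{document}

\title[Weighted inequalities for the Riesz transform]{Weighted inequalities for the Riesz transform on hyperbolic and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
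We determine the weights $w$ for which the Riesz transform $R$ is bounded on $L^p(w)$, $1<p<\infty$, on every symmetric space of noncompact type. On hyperbolic spaces they are exactly the weights of the centered maximal function $M$, and a condition on pairs of concentric balls describes them. This is the Hunt--Muckenhoupt--Wheeden theorem for these spaces. In arbitrary rank they are the products $w_1w_2^{1-p}$, where $w_1$ and $w_2$ decay exponentially under the heat flow. Three facts contrast with the Euclidean theory. The operators $R$ and $M$ have the same weights only in rank one. The bound $\|M\|\le C\exp(C\|R\|^2)$ always holds, and it is sharp for $p=2$. Finally, on hyperbolic spaces the weak and strong type $(p,p)$ of $R$ are equivalent if and only if $p\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an $n$-dimensional Riemannian symmetric space of noncompact type, with distance $d$ and volume $\mu$. We call $X$ a hyperbolic space if it has rank one, the basic example being the real hyperbolic space $\cH^n$. Let $V(r)$ be the volume of a ball $B(x,r)$, and let $\Delta\ge0$ be the Laplace--Beltrami operator. The Riesz transform and the centered maximal function are
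\[
Rf=\nabla\Delta^{-1/2}f,\qquad Mf=\sup_{r>0}A_rf,\quad\text{where}\quad A_rf(x)=\frac1{V(r)}\int_{B(x,r)}|f|\,d\mu .
\]
A weight $w$ is a locally integrable function which is positive almost everywhere. Throughout the paper $1<p<\infty$, $\sigma=w^{1-p'}$ and $w(E)=\int_Ew\,d\mu$. Weighted inequalities for $R$ are understood for bounded functions with compact support.

The Euclidean theory of weights rests on two theorems. Muckenhoupt \cite{Mu} found the weights of $M$, and Hunt, Muckenhoupt and Wheeden \cite{HMW} proved that the Hilbert transform has exactly the same ones. The same is true of the Riesz transform (see Coifman and Fefferman \cite{CF}).

On $X$ the measure is not doubling. The unweighted bounds are due to Clerc and Stein \cite{CS} and Str\"omberg \cite{Str} for $M$; for $R$ see Lohou\'e \cite{Lo} and Anker \cite{An}. Antezana and Ombrosi \cite{AO} began the weighted theory on $\cH^n$. They showed that the classical $A_p$ condition does not describe the weights of $M$, and they gave sufficient conditions, later extended to harmonic $NA$ groups in \cite{GRS}. The analogue of Muckenhoupt's theorem was recently obtained by Yang, Yuan and Zhang \cite{YYZ} on regular trees, and by Rana \cite{Ra} on $\cH^n$.

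These works also give sufficient conditions for singular integrals, by dominating the kernel with a sum of averages as in \cite[Remark 1.3]{AO}. To our knowledge, the weights of $R$ have not been characterized on any of these spaces, not even on the hyperbolic plane. The weighted theory of Riesz transforms on manifolds in \cite{AM} requires doubling. In this paper we solve the problem in every rank.

\subsection{The Hunt--Muckenhoupt--Wheeden theorem on hyperbolic spaces}
As in \cite{AO}, we write $w\in A_{p,loc}$ if $w(B)^{1/p}\sigma(B)^{1/p'}\lesssim\mu(B)$ for all balls of radius at most $1$. In rank one there is $\gamma>0$ such that $V(r)\sim V'(r)\sim e^{\gamma r}$ for $r\ge1$. For $\cH^n$ we have $\gamma=n-1$.

\begin{thm}\label{hyp}
Let $X$ be a hyperbolic space and $w$ a weight. The following statements are equivalent.
\begin{enumerate}
\item[i.)] $R$ is bounded on $L^p(w)$.
\item[ii.)] $M$ is bounded on $L^p(w)$.
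\item[iii.)] $w\in A_{p,loc}$, and there is $\delta>0$ such that for all $z\in X$ and $r,s\ge1$
\begin{equation}\label{two}
w(B(z,r))^{1/p}\,\sigma(B(z,s))^{1/p'}\lesssim e^{(\gamma-\delta)(r+s)}.
\end{equation}
\end{enumerate}
If $p\ge2$, they are also equivalent to
\begin{enumerate}
\item[iv.)] $R$ is bounded from $L^p(w)$ to $L^{p,\infty}(w)$.
\end{enumerate}
If $p<2$, there is a weight which satisfies iv.) but not i.).
\end{thm}

On $\cH^n$, the equivalence of ii.) and iii.) is a variant of Rana's theorem, which is stated with slices of shadows in place of balls. The main point here is that i.) implies them. The Euclidean proof works at a single scale, and it does not adapt. Indeed, at distance $r\ge 1$ the kernel of $R$ has size $r^{-1/2}/V(r)$, so it is smaller than that of $A_r$, and it has cancellation. Nevertheless \eqref{two} requires an exponential gain.

\subsection{Weighted estimates in arbitrary rank}
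Let $P_t=e^{-t\Delta}$. We say that $w\in\cA_p$ if there is $\ve>0$ such that
\[
\|P_tf\|_{L^p(w)}\lesssim e^{-\ve t}\|f\|_{L^p(w)},\qquad t>0.
\]
We say that $w\in\cA_1$ if there is $\ve>0$ such that $P_tw\lesssim e^{-\ve t}w$ almost everywhere, for all $t>0$.

\begin{thm}\label{main}
Let $X$ be any symmetric space of noncompact type and $w$ a weight. The following statements are equivalent.
\begin{enumerate}
\item[i.)] $R$ is bounded on $L^p(w)$.
\item[ii.)] $w\in\cA_p$.
\item[iii.)] $w=w_1w_2^{1-p}$ with $w_1,w_2\in\cA_1$.
\end{enumerate}
Moreover, there is a constant $C$, depending only on $X$ and $p$, such that
\begin{equation}\label{quant}
\|M\|_{L^p(w)}+\|\Delta^{-1}\|_{L^p(w)}\le C\exp\big(C\|R\|_{L^p(w)}^2\big).
\end{equation}
\end{thm}

Together with Theorem \ref{hyp} and Example \ref{ex-rank}, this gives the following.

\begin{cor}
Every weight for which $R$ is bounded on $L^p(w)$ is also a weight for $M$. The converse holds if and only if $X$ has rank one.
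\end{cor}

\begin{rem}
In $\R^n$ the norm of $M$ is bounded by a power of the norm of $R$. In contrast, for $p=2$ the growth in \eqref{quant} is attained, up to the value of $C$ (Example \ref{ex-sharp}). The same example shows that our theorems are borderline. The operator $R$ is a multiple of $\int_0^\infty\nabla P_t\,t^{-1/2}dt$, and the necessity part of both theorems fails if $t^{-1/2}$ is replaced, for $t\ge1$, by any square integrable function.
\end{rem}

\subsubsection*{About the proof of Theorem \ref{main}}
Write $D=\Delta^{1/2}$. We have to deduce $\|u\|\lesssim\|Du\|$ from $\|\nabla u\|\lesssim\|Du\|$, where the norms are those of $L^p(w)$. For every $\beta\ge1$ we construct a bounded map $b$ from $X$ to a Hilbert space such that
\[
|Db|\le1\quad\text{and}\quad|\nabla b|\ge\beta\quad\text{at every point of }X .
\]
Since these bounds are pointwise, the same map serves for all weights. We apply the hypothesis to the product $ub$. The main terms give $\beta\|u\|\lesssim\|R\|\,\|u\|$, which is impossible for large $\beta$ unless the error terms are large. If $u$ is nonnegative and almost superharmonic for $D$, the error terms are controlled by $\|Du\|$.

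The idea behind $b$ comes from operator theory. Kato \cite{Ka} proved that the powers of order $s<1/2$ of a maximal accretive operator and of its adjoint have the same domain. Lions \cite{Li} showed that this fails for $s=1/2$, using the derivative on a half-line. We find an operator that behaves like Lions' example inside the Laplacian of $X$.

\subsection{Organization of the paper}
Section \ref{geo} contains the estimates that do not involve the weighted inequalities, including the construction of $b$. In Section \ref{proofs} we prove Theorem \ref{main} and then Theorem \ref{hyp}. Section \ref{examples} contains the examples. The Appendix recalls the facts on symmetric spaces that we use.

\section{Geometric results}\label{geo}

\subsection{The heat kernel}
Let $h_t(x,y)$ be the kernel of $P_t$. It is positive and symmetric, and $P_t1=1$. We use the standard small time estimates \cite{CLY,CGT,LY}: if $0<t\le2$, $i+j\le2$ and $d=d(x,y)$, then
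\begin{equation}\label{gauss}
|\nabla_x^i\nabla_y^jh_t(x,y)|\lesssim t^{-\frac{n+i+j}2}e^{-cd^2/t},\qquad h_t(x,y)\gtrsim t^{-n/2}\ \text{ if }d\le2\sqrt t .
\end{equation}
The Harnack inequality \cite{LY} and the spectral gap $\la_0>0$ of $\Delta$ give
\begin{equation}\label{harnack}
h_t\lesssim h_{t+s}\quad\text{and}\quad h_t+|\nabla_xh_t|\lesssim e^{-\la_0t},\qquad t\ge1,\ 0\le s\le2 .
\end{equation}
With $c_0=1/(2\sqrt\pi)$ and $Q_s=e^{-sD}$, the spectral theorem yields
\begin{equation}\label{sub}
\begin{gathered}
Df=c_0\int_0^\infty(f-P_tf)\frac{dt}{t^{3/2}},\qquad D^{-1}=2c_0\int_0^\infty P_t\frac{dt}{t^{1/2}},\\
Q_s=c_0s\int_0^\infty e^{-s^2/4t}P_t\frac{dt}{t^{3/2}}.
\end{gathered}
\end{equation}
The first integral converges in $L^2$, as an improper integral, for $f$ in the Sobolev space $H^1$. We will need the local operators
\[
M^{loc}f=\sup_{r\le2}A_rf,\qquad R_0=2c_0\int_0^1\nabla P_t\frac{dt}{t^{1/2}},\qquad I_cf(x)=\int_X\frac{e^{-cd(x,y)^2}}{d(x,y)^{n-1/2}}|f(y)|\,d\mu(y).
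\]
Let $\theta(x,y)$ be the unit vector at $x$ that points to $y$. Since $D^{-1}$ is a classical pseudodifferential operator with principal symbol $|\xi|^{-1}$, the kernel of $R$ satisfies
\begin{equation}\label{diag}
R(x,y)=c_n\,d(x,y)^{-n}\big(\theta(x,y)+o(1)\big)\quad\text{as }d(x,y)\to0,
\end{equation}
with $c_n>0$. The error is uniform because $X$ is homogeneous.

\begin{lem}\label{osc}
For every $c>0$ there is $c'>0$ such that every smooth function $u$ satisfies
\[
\int_X d(x,y)^{-n}e^{-cd(x,y)^2}|u(y)-u(x)|\,d\mu(y)\lesssim I_{c'}(|\nabla u|)(x).
\]
\end{lem}

\begin{proof}
In polar coordinates $y=\exp_x(r\omega)$ the density of $\mu$ lies between $r^{n-1}$ and $r^{n-1}e^{Cr}$. Bound $|u(y)-u(x)|$ by $\int_0^r|\nabla u(\exp_x(s\omega))|\,ds$, change the order of integration, and use that $\int_s^\infty r^{-1}e^{Cr-cr^2}dr\lesssim s^{-1/2}e^{-c's^2}$.
\end{proof}

\subsection{A map with large gradient}
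Let $\fH=L^2(\R)$. For maps with values in $\fH$, we denote by $|\cdot|$ the norm of $\fH$, or the Hilbert--Schmidt norm in the case of a gradient.

\begin{prop}\label{map}
For every $\beta\ge1$ there is a $C^1$ map $b:X\to\fH$ such that the integral $Db=c_0\int_0^\infty(b-P_tb)t^{-3/2}dt$ converges absolutely and uniformly, and
\[
|Db|\le1,\qquad|\nabla b|\ge\beta,\qquad|b|+|\nabla b|\le e^{C\beta^2}
\]
at every point. The constant $C$ depends only on $X$.
\end{prop}

\begin{proof}
We identify $X$ with the group $NA$, as in the Appendix. Fix a simple root $\alpha$, and choose the orthonormal basis $\{X_j\}$ of $\fn$ so that $X_1$ is in the root space of $\alpha$. Since $\alpha$ is simple, $X_1$ is orthogonal to $[\fn,\fn]$. Hence $g\mapsto\pint{\log g,X_1}$ is a homomorphism from $N$ to $\R$. For $g\in N$ and $a\in A$ put
\[
\xi(ga)=\pint{\log g,X_1},\qquad\tau(ga)=\pint{\alpha,\log a}.
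\]
On functions of $(\xi,\tau)$, the left invariant field $X_1$ acts as $e^\tau\partial_\xi$, and the other $X_j$ vanish. By \eqref{lap}, on such functions
\begin{equation}\label{quot}
-\Delta=|\alpha|^2\partial_\tau^2-\nu\,\partial_\tau+e^{2\tau}\partial_\xi^2,\qquad\nu=2\pint{\rho,\alpha}>0 .
\end{equation}

\emph{Reduction to the line.} For $\psi\in\fH$ define $\cU\psi:X\to\fH$ by
\[
\big(\cU\psi(x)\big)(s)=\exp\big(ie^s\xi(x)\big)\,\psi(s+\tau(x)).
\]
Then $|\cU\psi|=\|\psi\|_2$ everywhere. Let $L\psi=-|\alpha|^2\psi''+\nu\psi'+e^{2r}\psi$ be the maximal accretive operator on $L^2(\R,dr)$ with form domain $\{\psi\in H^1(\R):e^r\psi\in L^2\}$. If $\psi$ is in the domain of $L$, then $\cU\psi$ is of class $C^1$, and differentiation gives
\begin{equation}\label{grad}
|\nabla\cU\psi|^2=|\alpha|^2\|\psi'\|_2^2+\|e^r\psi\|_2^2=\operatorname{Re}\pint{L\psi,\psi}
\end{equation}
everywhere. The contractions $S_t=e^{-tL}$ are given by the Feynman--Kac formula
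\begin{equation}\label{FK}
S_t\psi(r)=\mathbb E\Big[\exp\Big(-\int_0^te^{2Y_s}ds\Big)\psi(Y_t)\Big],\qquad Y_t=r+\sqrt2|\alpha|W_t-\nu t,
\end{equation}
where $W$ is a standard Brownian motion. By \eqref{quot}, along the diffusion generated by $-\Delta$ the coordinate $\tau$ moves as $Y$. Given the path of $\tau$, the increment of $\xi$ is a centered Gaussian with variance $2\int_0^te^{2\tau_s}ds$. Computing its characteristic function we obtain
\begin{equation}\label{inter}
P_t\,\cU\psi=\cU S_t\psi .
\end{equation}

\emph{Choice of $b$.} Let $m$ be large. Take a smooth function $\phi\ge0$, supported in $[-m-1,-1/2]$, such that
\[
\phi(r)=|r|^{-1/2}\ \text{ on }[-m,-1],\qquad\|\phi\|_2^2\sim\log m,\qquad\|L\phi\|_2\lesssim1 .
\]
Define
\[
\psi=(m^{-1}+L)^{-1/2}\phi=2c_0\int_0^\infty e^{-t/m}S_t\phi\,\frac{dt}{t^{1/2}},\qquad b=\frac{\cU\psi}{2\|\phi\|_2}.
\]
We have $\|\psi\|_2\le\sqrt m\|\phi\|_2$ and $\|L\psi\|_2\le\sqrt m\|L\phi\|_2$. Thus $|b|+|\nabla b|\lesssim\sqrt m$ by \eqref{grad}.

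Since $\|\psi-S_t\psi\|_2\le\min\{t\|L\psi\|_2,2\|\psi\|_2\}$, the integral that defines $Db$ converges as claimed. The formula for fractional powers \cite[IX.11]{Yo} reads $\phi=c_0\int_0^\infty(\psi-e^{-t/m}S_t\psi)t^{-3/2}dt$. Therefore
\[
\Big\|c_0\int_0^\infty(\psi-S_t\psi)\frac{dt}{t^{3/2}}\Big\|_2\le\|\phi\|_2+c_0\|\psi\|_2\int_0^\infty(1-e^{-t/m})\frac{dt}{t^{3/2}}\le2\|\phi\|_2 ,
\]
and \eqref{inter} gives $|Db|\le1$.

\emph{The lower bound.} There is a constant $C_0$ such that, with probability at least $1/2$, we have $\sqrt2|\alpha||W_t|\le C_0+\nu t/2$ for all $t\ge0$. On this event, if $r\in[-1,0]$,
\[
-1-C_0-3\nu t/2\le Y_t\le C_0-\nu t/2 .
\]
Hence $\int_0^\infty e^{2Y_s}ds\lesssim1$. Also $\phi(Y_t)\gtrsim t^{-1/2}$ for $t_0\le t\le cm$, where $t_0$ and $c$ depend only on $X$. By \eqref{FK},
\[
\psi(r)\gtrsim\int_{t_0}^{cm}\frac{dt}t\gtrsim\log m,\qquad r\in[-1,0].
\]
Now \eqref{grad} shows that $|\nabla b|\gtrsim\sqrt{\log m}$. It remains to take $\log m$ equal to a large multiple of $\beta^2$.
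\end{proof}

\subsection{Three facts about hyperbolic spaces}
In this subsection $X$ has rank one.

\begin{lem}\label{kernel}
We have $R(x,y)=k(d(x,y))\theta(x,y)$, where $k(r)\sim r^{-1/2}e^{-\gamma r}$ for $r\ge1$. In consequence,
\begin{equation}\label{dom}
|Rf|\lesssim|R_0f|+\sum_{j\ge1}j^{-1/2}A_jf .
\end{equation}
\end{lem}

\begin{proof}
The heat kernel is a function $h_t(r)$ of the distance. Let $q(t,r)$ be the mass of $h_t(x,\cdot)$ outside $B(x,r)$. The divergence theorem gives $\partial_tq=-V'(r)\partial_rh_t(r)$. So the kernel has the stated form, with
\[
V'(r)k(r)=2c_0\int_0^\infty\partial_tq(t,r)\frac{dt}{t^{1/2}}=c_0\int_0^\infty q(t,r)\frac{dt}{t^{3/2}}.
\]
Let $r\ge1$. By \eqref{harnack}, $q(t,r)\ge1/2$ for $t\ge Cr$. On the other hand, $\int h_t(x,y)d(x,y)^2d\mu(y)\lesssim t+t^2$. This follows from \eqref{gauss} for $t\le2$, and then for all $t$ from the semigroup law and the triangle inequality. Thus $q(t,r)\lesssim\min\{1,(t+t^2)/r^2\}$, and the last integral is comparable to $r^{-1/2}$. Finally, the kernel of $R-R_0$ is bounded by \eqref{harnack}, and that of $R_0$ has Gaussian decay. This gives \eqref{dom}.
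\end{proof}

The second fact concerns triangles. Since the curvature is bounded above by a negative constant, comparison with the hyperbolic plane gives
\begin{equation}\label{angle}
|\theta(x,y)-\theta(x,z)|\lesssim e^{-c(d(x,y)+d(x,z)-d(y,z))}.
\end{equation}
Fix a point at infinity, and let $x(t)$ be the unit speed ray from $x$ to that point. Triangles are uniformly thin, so for all $x,y$ there are integers $i,j\ge0$ with
\begin{equation}\label{thin}
i+j\le d(x,y)+C,\qquad d(x(i),y(j))\le C .
\end{equation}

The third fact concerns annuli. Given $z\in X$ and an integer $m\ge1$, let
\[
\cC_m=\{x:m-1\le d(z,x)<m\},\qquad\cC_m'=\{x:|d(z,x)-m+\tfrac12|<\tfrac14\}.
\]
Let $j\ge1$ and $y\in\cC_{m+j}$. Then $\cC_m'\cap B(y,j+1)$ contains the ball of radius $1/4$ centered at the point of the segment $[z,y]$ at distance $m-1/2$ from $z$. Also $B(x,1/4)\subset\cC_m$ if $x\in\cC_m'$. By Fubini's theorem, every weight $v$ satisfies
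\begin{equation}\label{ann}
\begin{gathered}
\int_{\cC_m'}v\big(\cC_{m+j}\cap B(x,j+1)\big)\,d\mu(x)\gtrsim v(\cC_{m+j}),\\
\int_{\cC_m'}v\big(B(x,\tfrac14)\big)\,d\mu(x)\lesssim v(\cC_m).
\end{gathered}
\end{equation}

\section{Proof of the main results}\label{proofs}

From now on $\|\cdot\|$ is the norm of $L^p(w)$, or the operator norm on this space. We start with the local theory. It is Euclidean in nature, but we need to keep track of the constants.

\begin{lem}\label{local}
Fix $r_0\in(0,1]$, let $\La_0\ge2$, and assume that
\begin{equation}\label{Aploc}
w(B)^{1/p}\sigma(B)^{1/p'}\le\La_0\,\mu(B)
\end{equation}
for all balls of radius at most $r_0$. Then $w\in A_{p,loc}$, the weights $w$ and $\sigma$ are locally doubling, and $R_0$ is bounded on $L^p(w)$. Moreover, $M^{loc}$, $I_c$ and $f\mapsto\sup_{t\le2}P_t|f|$ have norm at most $\exp(C\log^2\La_0)$, where $C$ depends only on $X$, $p$, $r_0$ and $c$.
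\end{lem}

\begin{proof}
Two intersecting balls $B_1,B_2$ of radius $r_0/3$ lie in a ball of radius $r_0$. Since $\mu(B_2)\le w(B_2)^{1/p}\sigma(B_2)^{1/p'}$, we get $w(B_1)\lesssim\La_0^pw(B_2)$. In the same way $\sigma(B_1)\lesssim\La_0^{p'}\sigma(B_2)$. Chains of such balls along geodesics show that \eqref{Aploc} holds for balls of any radius $r$, with constant $\La_0^{C(1+r)}$.

Let $\{z_i\}$ be a maximal $1$-separated set. For $r\ge1$ the balls $B(z_i,r+1)$ overlap at most $e^{Cr}$ times, and $A_rf\le V(r)^{-1}\int_{B(z_i,r+1)}|f|$ on $B(z_i,1)$. By H\"older's inequality, $\|A_r\|\le\La_0^{Cr}$. Hence the operator $\sum_{j\ge1}e^{-c'j^2}A_j$ has norm at most $\exp(C\log^2\La_0)$.

The balls $B(z_i,4)$ are mutually isometric and bi-Lipschitz equivalent to a Euclidean cube. On each of them $w$ is an $A_p$ weight with constant $\La_0^C$. The operator $R_0$ is bounded on $L^2$, and by \eqref{gauss} it is a Calder\'on--Zygmund operator on these balls. We apply the classical theorems \cite{Bu,CF} on $B(z_i,4)$ to functions supported in $B(z_i,1)$, and sum over $i$. This gives $\|M^{loc}\|\le\La_0^C$, and it bounds the part of $R_0$ near the diagonal. The rest of $R_0$, and the other two operators, are dominated by a multiple of $M^{loc}+\sum_je^{-c'j^2}A_j$.
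\end{proof}

\begin{lem}\label{necloc}
There is $r_0$, depending only on $X$, with the following property. If $R$ is of weak type $(p,p)$ with respect to $w$, with constant $\La\ge2$, then \eqref{Aploc} holds with $\La_0=C\La^2$. Also, $w\in A_{p,loc}$ if $M$ is bounded on $L^p(w)$, or if $w\in\cA_p$.
\end{lem}

\begin{proof}
Let $B=B(z,r)$ and $B'=B(z',r)$, with $d(z,z')=10r$ and $r\le r_0$. If $r_0$ is small, \eqref{diag} gives $\pint{R(x,y),\theta(x,z)}\gtrsim r^{-n}$ for $x\in B'$ and $y\in B$. Let $f\ge0$ be bounded and supported in $B$, with average $f_B$. Then $|Rf|\gtrsim f_B$ on $B'$, and so $f_B\,w(B')^{1/p}\lesssim\La\|f\|$. Exchanging the balls and testing on $\chi_{B'}$ gives $w(B)\lesssim\La^pw(B')$. Hence $f_B\,w(B)^{1/p}\lesssim\La^2\|f\|$. Now take $f=\min\{\sigma,j\}\chi_B$ and let $j\to\infty$. The last assertion follows with the same test functions, since $Mf\gtrsim f_B$ and $P_{r^2}f\gtrsim f_B$ on $B$ when $r\le1$.
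\end{proof}

\subsection{Proof of Theorem \ref{main}}
In the next two results we assume that $R$ is bounded on $L^p(w)$, we put $\La=2+\|R\|$, and all constants depend only on $X$ and $p$. By Lemmas \ref{local} and \ref{necloc}, the operators $M^{loc}$, $I_c$ and $P_t$, $t\le2$, have norm at most $e^{C\La}$.

By truncation and Fatou's lemma, $\|Rf\|\le\La\|f\|$ for all $f\in L^2(\mu)$. The Khintchine--Kahane inequality extends this to functions with values in $\fH$. Thus
\begin{equation}\label{vector}
\|\nabla v\|\lesssim\La\|Dv\|,\qquad v\in H^1(X;\fH).
\end{equation}
We first show that the semigroups grow at most polynomially.

\begin{lem}\label{poly}
For all $t,s>0$ we have $\|P_t\|\le e^{C\La}(1+t)^{3/2}$ and $\|Q_s\|\le e^{C\La}(1+s)$.
\end{lem}

\begin{proof}
Let $0\le f\in C_c^\infty(X)$. By \eqref{sub},
\[
\int_1^\infty P_{1+t}f\frac{dt}{t^{3/2}}=2P_1f+\int_0^1(P_1f-P_{1+t}f)\frac{dt}{t^{3/2}}-\frac1{c_0}P_1Df .
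\]
The first two terms on the right are bounded by $CI_cf$, by \eqref{gauss} and the heat equation. Since $Df=\nabla^*Rf$, we have
\[
|P_1Df(x)|=\Big|\int_X\pint{\nabla_yh_1(x,y),Rf(y)}\,d\mu(y)\Big|\lesssim I_c(|Rf|)(x).
\]
Hence the positive operator $J=\int_2^\infty P_t\,t^{-3/2}dt$ has norm at most $e^{C\La}$. By \eqref{harnack}, $P_tf\lesssim t^{3/2}Jf$ for $t\ge2$. In the formula \eqref{sub} for $Q_s$, the part $t\le2$ has total mass at most $1$, and the part $t\ge2$ is dominated by $c_0sJ$.
\end{proof}

The following proposition is the heart of the proof.

\begin{prop}\label{key}
We have $\|D^{-1}\|\le e^{C\La^2}$.
\end{prop}

\begin{proof}
Let $0\le f\in C_c^\infty(X)$ and $\la>0$, and put
\[
u=(\la+D)^{-1}f=\int_0^\infty e^{-\la s}Q_sf\,ds .
\]
This function is nonnegative. It is in the domain of every power of $\Delta$, so it is smooth and belongs to $H^1$. By Lemma \ref{poly}, $\|u\|<\infty$. Moreover,
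\begin{equation}\label{super}
Du=f-\la u,\qquad Q_su\le e^{\la s}u .
\end{equation}
Let $b$ be the map of Proposition \ref{map}, with $\beta$ to be chosen, and let $\Theta=e^{C\beta^2}$ be the bound for $|b|+|\nabla b|$. Then $ub\in H^1(X;\fH)$. At every point $x$,
\begin{multline*}
ub-P_t(ub)=u\,(b-P_tb)+b\,(u-P_tu)\\
-\int_Xh_t(x,y)\big(u(y)-u(x)\big)\big(b(y)-b(x)\big)\,d\mu(y).
\end{multline*}
We integrate against $c_0t^{-3/2}dt$ over $t>\eta$, and let $\eta\to0$ along a sequence for which the $L^2$ limits hold almost everywhere. This gives
\begin{equation}\label{leib}
|D(ub)|\le u+\Theta|Du|+\Theta\,\Gamma,
\end{equation}
where
\[
\Gamma(x)=\int_0^\infty\!\!\int_Xh_t(x,y)\min\{1,d(x,y)\}\,|u(y)-u(x)|\,d\mu(y)\frac{dt}{t^{3/2}}.
\]
We claim that, for $1\le T\le\la^{-2}$,
\begin{equation}\label{Gamma}
\|\Gamma\|\le e^{C\La}T^2\|\nabla u\|+CT^{-1/2}\|u\| .
\end{equation}
Put $E_t(x)=\int h_t(x,y)|u(y)-u(x)|\,d\mu(y)$. We split the integral in $t$ into three parts.

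\emph{The part $t\le1$.} By \eqref{gauss}, $\int_0^1h_t(x,y)t^{-3/2}dt\lesssim d^{-n-1}e^{-cd^2}$, where $d=d(x,y)$. By Lemma \ref{osc}, this part is at most $CI_{c'}(|\nabla u|)$. Its norm is at most $e^{C\La}\|\nabla u\|$.

\emph{The part $1\le t\le T$.} If $1\le s\le2$, Lemma \ref{osc} gives $\|E_s\|\le e^{C\La}\|\nabla u\|$. The semigroup law and the triangle inequality give $E_{t+s}\le E_t+P_tE_s$. Write $t=js$ with $j=\lfloor t\rfloor$. By Lemma \ref{poly},
\[
\|E_t\|\le\sum_{i=0}^{j-1}\|P_{is}E_s\|\le e^{C\La}t^{5/2}\|\nabla u\| .
\]
So this part has norm at most $e^{C\La}T^2\|\nabla u\|$.

\emph{The part $t\ge T$.} Here we use positivity. Since $E_t\le u+P_tu$, \eqref{sub} and \eqref{super} give the pointwise bound
\[
\int_T^\infty E_t\frac{dt}{t^{3/2}}\lesssim T^{-1/2}\big(u+Q_{\sqrt T}u\big)\lesssim T^{-1/2}u .
\]
This proves \eqref{Gamma}.

Now $\beta u\le|u\nabla b|\le|\nabla(ub)|+\Theta|\nabla u|$ and $\|\nabla u\|\le\La\|Du\|$. Combining \eqref{vector}, \eqref{leib} and \eqref{Gamma}, we find
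\[
\beta\|u\|\le C_1\La\big(1+\Theta T^{-1/2}\big)\|u\|+e^{C\La}\,\Theta\,T^2\|Du\| ,
\]
where $C_1$ depends only on $X$ and $p$. Choose $\beta=2C_1\La+1$ and $T=\Theta^2$. Since $\|u\|$ is finite, for every $\la\le1/\Theta$ we obtain
\[
\|u\|\le e^{C\La}\Theta^5\|Du\|\le e^{C\La^2}\big(\|f\|+\la\|u\|\big).
\]
For small $\la$ the last term can be absorbed. As $\la\to0$, the functions $u$ increase to $D^{-1}f$. Hence $\|D^{-1}f\|\le e^{C\La^2}\|f\|$. Since $D^{-1}$ has a positive kernel, density and Fatou's lemma extend this bound to $L^p(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume i.). By Proposition \ref{key}, $\|\Delta^{-1}\|\le e^{C\La^2}$. By \eqref{green}, $Mf\lesssim M^{loc}f+\Delta^{-1}|f|$, and \eqref{quant} follows. If $\ve=1/(2\|\Delta^{-1}\|)$, the positive operator
\[
\int_0^\infty e^{\ve t}P_t\,dt=\sum_{j\ge0}\ve^j\Delta^{-j-1}
\]
is bounded. By \eqref{harnack}, a fixed multiple of it dominates $e^{\ve t}P_t$ for every $t\ge1$. Lemma \ref{local} covers $t\le1$, so ii.) holds.

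Assume ii.). By Lemmas \ref{local} and \ref{necloc}, $R_0$ and $I_c$ are bounded. Since
\[
|(R-R_0)f|\lesssim I_c\Big(\int_1^\infty P_{t-1}|f|\frac{dt}{t^{1/2}}\Big),
\]
we get i.).

To deduce iii.) from ii.) we use the argument of Coifman, Jones and Rubio de Francia \cite{CJR}. By duality, $\sigma\in\cA_{p'}$ with the same $\ve$. By \eqref{harnack} and Lemma \ref{local}, the operator $\cM f=\sup_{t>0}e^{\ve t/2}P_t|f|$ is bounded on $L^p(w)$ and on $L^{p'}(\sigma)$. Therefore
\[
Zg=\big(w^{-1/p}\cM(|g|^pw^{1/p})\big)^{1/p}+\big(w^{1/p}\cM(|g|^{p'}w^{-1/p})\big)^{1/p'}
\]
is sublinear and bounded on $L^{pp'}(\mu)$, say with norm $C_Z$. Take a positive $g_0$ in this space and let $g=\sum_{j\ge0}(2C_Z)^{-j}Z^jg_0$. Then $Zg\le2C_Zg$. So $w_1=g^pw^{1/p}$ and $w_2=g^{p'}w^{-1/p}$ satisfy $\cM w_i\lesssim w_i$. Thus they belong to $\cA_1$, and $w=w_1w_2^{1-p}$.

Finally, assume iii.). By H\"older's inequality, $|P_tf|^p\le P_t(|f|^pw_2^{1-p})\,(P_tw_2)^{p-1}$. Integrating against $w$ and using the symmetry of $P_t$, we get
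\[
\|P_tf\|^p\lesssim e^{-(p-1)\ve t}\int_X|f|^pw_2^{1-p}\,P_tw_1\,d\mu\lesssim e^{-p\ve t}\|f\|^p ,
\]
which is ii.).
\end{proof}

\subsection{Proof of Theorem \ref{hyp}}
In this subsection the constants may depend on $w$. We need a numerical lemma that turns summability into exponential decay. Self-improvements of this kind are also central in \cite{YYZ,Ra}.

\begin{lem}\label{seq}
Let $\kappa_j\ge0$ with $\sum_{j\ge1}\kappa_j=\infty$, and let $C_0\ge1$. Let $(y_m)_{m\ge1}$ be positive numbers with $y_{m+1}\le C_0y_m$. Assume that one of the following conditions holds for all $m$:
\[
\mathrm{(a)}\ \ \sum_{1\le j<m}\kappa_j\frac{y_m}{y_{m-j}}\le C_0,\qquad\qquad\mathrm{(b)}\ \ \sum_{j\ge1}\kappa_j\frac{y_{m+j}}{y_m}\le C_0 .
\]
Then $y_m\le Ce^{-\delta m}y_1$, where $C$ and $\delta>0$ depend only on $C_0$ and $(\kappa_j)$.
\end{lem}

\begin{proof}
For $m\ge0$ put $x_m=y_1/y_{m+1}$ in case (a), and $x_m=\inf_iy_i/y_{i+m}$ in case (b). In both cases $x_m\ge C_0^{-m}$ and $\sum_{j=1}^m\kappa_jx_{m-j}\le C_0x_m$. Choose $l$ with $\kappa_1+\dots+\kappa_l\ge2C_0$. Then $x_m\ge2\min\{x_{m-1},\dots,x_{m-l}\}$ for $m\ge l$. By induction, $x_m\ge2^{\lfloor m/l\rfloor}C_0^{-l}$.
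\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
By Theorem \ref{main}, i.) implies ii.). Clearly i.) implies iv.). The assertion for $p<2$ is Example \ref{ex-weak}.

\emph{iii.) implies i.).} We may assume that $\delta<\gamma$. Partition $X$ into measurable cells $U_z\subset B(z,1)$, where $z$ runs over a maximal $1$-separated set. For each $i\ge0$, the sets $F_z^i=\{x:x(i)\in U_z\}$ form a partition of $X$, and $F_z^i\subset B(z,i+1)$. By \eqref{thin}, for $r\ge1$,
\[
A_rf\lesssim e^{-\gamma r}\sum_{i+j\le r+C}\ \sum_{d(z,z')\le C+2}\chi_{F_z^i}\int_{F_{z'}^j}|f|\,d\mu .
\]
Each $z$ has a bounded number of neighbours $z'$. By H\"older's inequality and \eqref{two}, the inner sum has norm at most $Ce^{(\gamma-\delta)(i+j)}\|f\|$. Thus $\|A_r\|\lesssim r^2e^{-\delta r}$, and i.) follows from \eqref{dom} and Lemma \ref{local}.

It remains to derive iii.) from ii.), and from iv.) when $p\ge2$. In both cases $w\in A_{p,loc}$, by Lemmas \ref{local} and \ref{necloc}. Fix $z$, and put
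\[
w_m=w(\cC_m),\quad\sigma_m=\sigma(\cC_m),\quad y_m=e^{-p\gamma m}w_m,\quad y_m^*=e^{-p'\gamma m}\sigma_m .
\]
Local doubling and \eqref{ann} with $j=1$ give $y_{m+1}\lesssim y_m$ and $y_{m+1}^*\lesssim y_m^*$. Since $w_1^{1/p}\sigma_1^{1/p'}\lesssim1$, condition \eqref{two} follows if $y_m/y_1$ and $y_m^*/y_1^*$ decay exponentially, uniformly in $z$. So it is enough to check that a positive power of each sequence satisfies (a) or (b).

\emph{ii.) implies iii.).} Take $\kappa_j=1$. We have $M\chi_{\cC_m}\gtrsim e^{-\gamma j}$ on $\cC_{m+j}$. Hence $\sum_je^{-p\gamma j}w_{m+j}\lesssim w_m$, which is (b) for $y_m$. Next let $f=\sigma\chi_{\cC_m}$ and $1\le j<m$. By \eqref{ann}, $\int_{\cC_{m-j}}Mf\,d\mu\gtrsim e^{-\gamma j}\sigma_m$. H\"older's inequality on each $\cC_{m-j}$ gives
\[
\sum_{1\le j<m}e^{-p\gamma j}\sigma_m^p\,\sigma_{m-j}^{1-p}\lesssim\|Mf\|^p\lesssim\sigma_m ,
\]
which is (a) for $(y_m^*)^{p-1}$.

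\emph{iv.) implies iii.) if $p\ge2$.} Take $\kappa_j=j^{-p'/2}$ for $j\ge j_0$, and $\kappa_j=0$ otherwise, where $j_0\ge3$ is a large constant. The series diverges because $p\ge2$. Let $F$ be a bounded set and $\Phi$ a field of unit vectors on $F$. The weak type gives $|\int_F\pint{Rf,\Phi}w\,d\mu|\lesssim\|f\|\,w(F)^{1/p'}$. By duality and Lemma \ref{kernel},
\begin{equation}\label{dual}
\int_{d(y,F)\ge1}|\Psi|^{p'}\sigma\,d\mu\lesssim w(F),\qquad\Psi(y)=\int_Fk(d(x,y))\pint{\theta(x,y),\Phi(x)}\,w(x)\,d\mu(x).
\end{equation}

First let $F=\cC_m$ and $\Phi(x)=\theta(x,z)$. If $x\in\cC_m$ and $y\in\cC_{m-j}$, then $d(x,y)+d(x,z)-d(y,z)\ge2j-2$. By \eqref{angle}, $\pint{\theta(x,y),\Phi(x)}\ge1/2$ when $j\ge j_0$. So \eqref{ann} gives $\int_{\cC_{m-j}}\Psi\,d\mu\gtrsim j^{-1/2}e^{-\gamma j}w_m$. By H\"older's inequality and \eqref{dual},
\[
\sum_{1\le j<m}\kappa_je^{-p'\gamma j}w_m^{p'}\,w_{m-j}^{1-p'}\lesssim w_m ,
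\]
which is (a) for $y_m^{p'-1}$.

Next let $F=B(x_0,\eta)$, where $\eta\le1/4$ is a small constant. Let $\Phi$ run over the $n$ fields obtained from an orthonormal basis at $x_0$ by radial parallel transport. Suppose that $d(x_0,y)\ge2$. The Hessian of $d(\cdot,y)$ is uniformly bounded on $F$. So, for one of these fields, $\pint{\theta(x,y),\Phi(x)}$ has constant sign and modulus at least $1/(2\sqrt n)$ on $F$. Adding the $n$ inequalities \eqref{dual} and using H\"older's inequality, we get
\[
\int_{d(x_0,y)\ge2}k(d(x_0,y))^{p'}\sigma(y)\,d\mu(y)\lesssim w(F)^{1-p'}\lesssim\sigma\big(B(x_0,\tfrac14)\big).
\]
We integrate over $x_0\in\cC_m'$ and use both parts of \eqref{ann}. The result is $\sum_j\kappa_je^{-p'\gamma j}\sigma_{m+j}\lesssim\sigma_m$, which is (b) for $y_m^*$.
\end{proof}

\section{Examples}\label{examples}

We use the notation of the Appendix. For $\la\in\fa$ let
\[
w_\la=e_\rho\,e_\la^{-p}.
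\]
These weights are in $A_{p,loc}$, since their logarithms are Lipschitz. If $T$ is an operator with a $G$-invariant kernel $T(x,y)\ge0$, then
\begin{equation}\label{herz}
\|T\|_{L^p(w_\la)}=\int_XT(o,y)e_\la(y)\,d\mu(y)=\int_XT(o,y)\varphi_\la(y)\,d\mu(y).
\end{equation}
This is a form of Herz's principle \cite{Hz}; on $\cH^n$ it appears in \cite{Ra}. Indeed, $g\mapsto e_\la g$ is an isometry from the $L^p$ space of the right Haar measure of $NA$ onto $L^p(w_\la)$. It turns $T$ into the integral of the right translations against $T(o,\cdot)e_\la\,d\mu$. Since $NA$ is amenable, the norm is the mass of this measure.

In particular $\|P_t\|_{L^p(w_\la)}=e^{(|\la|^2-|\rho|^2)t}$. By Theorem \ref{main},
\begin{equation}\label{range}
R\text{ is bounded on }L^p(w_\la)\iff|\la|<|\rho| .
\end{equation}

\begin{exa}\label{ex-rank}
Let $X$ have rank at least two. Choose $\la\ne\rho$ in the positive chamber with $|\la|=|\rho|$. By \eqref{range}, $R$ is not bounded on $L^p(w_\la)$. On the other hand, \eqref{herz} and \eqref{sph} give
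\[
\|A_j\|_{L^p(w_\la)}\lesssim j^Ce^{(|\rho+\la|-2|\rho|)j}.
\]
Since $|\rho+\la|<2|\rho|$ and $Mf\lesssim M^{loc}f+\sum_{j\ge1}A_jf$, the operator $M$ is bounded on $L^p(w_\la)$.
\end{exa}

\begin{exa}\label{ex-sharp}
Let $p=2$, $0\le\ve\le1/2$, $\la=-(1-\ve)\rho$ and $w=w_\la=e_\rho^{1-\ve}$. Then $\Delta w=\eta w$, with $\eta=4\ve(1-\ve)|\rho|^2$. Integration by parts gives
\[
\frac d{dt}\|P_tf\|^2=-\eta\|P_tf\|^2-2\|\nabla P_tf\|^2,\qquad\text{so}\qquad\int_0^\infty e^{\eta t}\|\nabla P_tf\|^2dt\le\frac12\|f\|^2 .
\]
The norm of $R_0$ is bounded uniformly in $\ve$. For $\ve>0$, the Cauchy--Schwarz inequality yields
\[
\|R\|^2\lesssim1+\int_1^\infty e^{-\eta t}\frac{dt}t\lesssim\log\frac1\ve ,
\]
whereas $\|\Delta^{-1}\|\sim1/\ve$ by \eqref{herz}.

In the upper half-space model of $\cH^n$ we have $w\,d\mu=y^{-1-(n-1)\ve}dx\,dy$. Let $f$ be the characteristic function of $\{|x|<2e^{1/\ve},\ 1<y<2\}$. Balls of radius $\log y+C$ show that $Mf\gtrsim1$ on $\{|x|<e^{1/\ve},\ 2<y<e^{1/\ve}\}$. Hence $\|M\|\gtrsim\ve^{-1/2}$. So each of the two norms on the left of \eqref{quant} tends to infinity as $\ve\to0$, and is at least $c\exp(c\|R\|^2)$.

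For $\ve=0$ the same computations show that $M$ is unbounded, although $R_0+\int_1^\infty a(t)\nabla P_t\,dt$ is bounded for every $a\in L^2(1,\infty)$.
\end{exa}

\begin{exa}\label{ex-weak}
Let $X$ have rank one, $1<p<2$ and $w=w_\rho=e_\rho^{1-p}$. This is a horospherical version of the weight that separates the weak and strong types of $M$ in \cite{AO}. By \eqref{range}, $R$ is not bounded on $L^p(w)$. We show that it is of weak type.

For $1<q<2$ we can write $w=e_\rho e_\la^{-q}$, with $\la=(2p/q-1)\rho$. By \eqref{herz} and \eqref{sph1},
\[
\|A_j\|_{L^q(w)}\lesssim e^{\gamma j(p/q-1)} .
\]
Let $f\ge0$. For $l,i\in\mathbb Z$ put $f_l=f\chi_{\{e^{\gamma l}\le f<e^{\gamma(l+1)}\}}$ and $g_i=\sum_{j\ge1}j^{-1/2}A_jf_{i+j}$. Since $q'>2$, H\"older's inequality gives
\[
\|g_i\|_{L^q(w)}\lesssim e^{\gamma i(1-p/q)}\sum_{j\ge1}j^{-1/2}\|f_{i+j}\|^{p/q}\lesssim e^{\gamma i(1-p/q)}\|f\|^{p/q}.
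\]
We sum over $i<0$ with some $q\in(p,2)$, and over $i\ge0$ with some $q\in(1,p)$. Chebyshev's inequality, applied to each of the two sums, gives
\[
w\Big(\Big\{\sum_{j\ge1}j^{-1/2}A_jf>1\Big\}\Big)\lesssim\|f\|^p .
\]
By homogeneity, \eqref{dom} and Lemma \ref{local}, $R$ is of weak type $(p,p)$ with respect to $w$.
\end{exa}

\appendix
\section{The Iwasawa model of a symmetric space}

A general reference is \cite{He}. Write $X=G/K$, with base point $o$, and let $G=NAK$ be an Iwasawa decomposition. Let $\fn$ and $\fa$ be the Lie algebras of $N$ and $A$. The rank of $X$ is $\ell=\dim\fa$. We identify $\fa$ with its dual, and denote by $\rho$ the half sum of the positive roots, counted with multiplicity. It lies in the open positive chamber, and $\la_0=|\rho|^2$. In rank one, $\gamma=2|\rho|$.

The solvable group $NA$ acts simply transitively on $X$, so $X$ is this group with a left invariant metric. In this metric $\fa$ and the root spaces are mutually orthogonal. Let $\{H_i\}$ be an orthonormal basis of $\fa$, and $\{X_j\}$ an orthonormal basis of $\fn$ made of root vectors. As left invariant fields they satisfy
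\begin{equation}\label{lap}
-\Delta=\sum_iH_i^2+\sum_jX_j^2-2\sum_i\pint{\rho,H_i}H_i .
\end{equation}
For $\la\in\fa$, $g\in N$ and $a\in A$, let $e_\la(ga)=e^{\pint{\rho+\la,\log a}}$. This is a character of $NA$, and $P_te_\la=e^{(|\la|^2-|\rho|^2)t}e_\la$. The measure $\mu$ is a left Haar measure, and $e_\rho\,d\mu$ is a right Haar measure.

The spherical function $\varphi_\la$ is the average of $e_\la$ over $K$. For $\la$ and $H$ in the closed positive chamber, $\varphi_\la(e^Ho)\lesssim(1+|H|)^Ce^{\pint{\la-\rho,H}}$. The density of $\mu$ in the Cartan decomposition is at most $Ce^{2\pint{\rho,H}}$. Therefore, for such $\la$ and $r\ge1$,
\begin{equation}\label{sph}
\int_{B(o,r)}\varphi_\la\,d\mu\lesssim r^Ce^{|\rho+\la|r},\qquad\text{while}\qquad V(r)\sim r^{\frac{\ell-1}2}e^{2|\rho|r}
\end{equation}
(see \cite{Str} for the volume). In rank one, if $\la\ne0$,
\begin{equation}\label{sph1}
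\varphi_\la(x)\sim e^{(|\la|-|\rho|)d(o,x)}.
\end{equation}

Finally, let $\mathcal G$ be the kernel of $\Delta^{-1}$. Anker and Ji \cite[Theorem 4.2.2]{AJ} proved that, for $H$ in the closed positive chamber with $|H|\ge1$,
\[
\mathcal G(o,e^Ho)\sim|H|^{\frac{1-\ell}2}e^{-\pint{\rho,H}-|\rho||H|}\prod_\alpha\frac{1+\pint{\alpha,H}}{|H|},
\]
where $\alpha$ runs over the indivisible positive roots. In a narrow cone around $\rho$ the product is bounded below. Outside this cone it is at least $|H|^{-C}$, and $|\rho||H|-\pint{\rho,H}\gtrsim|H|$. Since also $\mathcal G\gtrsim1$ at distances at most $1$, we conclude that
\begin{equation}\label{green}
\mathcal G(x,y)\gtrsim\frac1{V(\max\{1,d(x,y)\})}.
\end{equation}

\end{document}
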